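\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\T}{^{\mathrm{T}}}

\begin{document}

\title[Switching classes of Hadamard matrices]
{Switching classes of Hadamard matrices in orders congruent to 4 modulo 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orrick found 18,292,717 inequivalent Hadamard matrices of order 36 by switching Hall sets on a computer. We prove that in infinitely many orders $n\equiv4\pmod 8$ the same operation produces $2^{cn\log^2n}$ inequivalent matrices from a single seed, where $c>0$ is an absolute constant. We also prove that in infinitely many such orders there are at least $2^{(1/9-o(1))n\log^2n}$ different switching classes. In orders 52 and 68 we obtain at least 4,191,264,000 and $4\times10^{19}$ equivalence classes.
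\end{abstract}

\maketitle

\section{Introduction}

A \emph{Hadamard matrix} of order $n$ is an $n\times n$ matrix $H$ with entries $\pm1$ and $HH\T=nI$. We sort these matrices in two ways.
\begin{itemize}
\item An \emph{H-class} consists of the matrices obtainable from a given one by negating and permuting rows and columns. Its members are called \emph{equivalent}.
\item A \emph{Q-class} consists of the matrices obtainable when Orrick's switching operations~\cite{Orr} are allowed as well.
\end{itemize}
When $8\mid n$, switching acts on a \emph{closed quadruple}, that is, on four rows or columns whose entrywise product is constant. When $n\equiv4\pmod8$ and $n>4$ there are no closed quadruples~\cite[Proposition 3.1]{Orr}. Switching then acts on a \emph{Hall set}, that is, on four rows whose product has exactly four entries of one sign.

The main result of~\cite{Orr} is that there are at least 3,578,006 H-classes in order 32 and at least 18,292,717 in order 36. Order 32 has since been classified and has 13,710,027 H-classes~\cite{KT}. The operations have been extended to complex matrices~\cite{CES} and related to graph switching~\cite{AP,AEM}. As far as we know, nothing has been proved about how many H-classes the switching of Hall sets can generate as the order grows.

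The large lower bounds in the literature~\cite{LLT1,LLT2,Mer} rest on the doubling
\begin{equation}\label{double}
D(A,B)=\begin{bmatrix}A&B\\A&-B\end{bmatrix},
\end{equation}
in which the rows of $B$ may be permuted freely. Ferber, Jain, and Zhao~\cite{FJZ} conjectured that there are only $2^{O(n\log n)}$ Hadamard matrices of order $n$. (All logarithms are to base 2.) When $n$ is a power of 2, iterating~(\ref{double}) already gives an exponent of order $n\log^2n$. That count is elementary, and we claim no novelty for it.

Doubling says nothing about orders $n\equiv4\pmod8$. The only asymptotic count we know that applies to them is Muzychuk's~\cite{Muz}, who constructs inequivalent skew Hadamard difference sets in number exponential in $n^{1/3}$. Some constructions, such as Miyamoto's~\cite{Miy}, contain a smaller Hadamard matrix whose rows and columns can be permuted, but this offers only $2^{O(n\log n)}$ choices. We show that the exponent $n\log^2n$ is nevertheless attained in these orders, and that Hall set switching attains it from one seed. The orders we use are $36,196,900,\ldots$.

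\begin{theo}\label{theo:large}
Let $n=4(2^t-1)^2$. As $t\to\infty$, some Q-class of order $n$ contains at least
\[
2^{(c-o(1))\,n\log^2n}
\]
H-classes, with $c=11/576$. If $t-1$ runs through the powers of $2$, one may take $c=3/64$.
\end{theo}

The computations in~\cite{Orr} raised the hope that Q-classes are few, and could therefore serve to classify Hadamard matrices. Our second result rules this out in large orders. It also gives our best bound on the number of H-classes.

\begin{theo}\label{theo:many}
Let $n=36(36\cdot2^j+1)$. As $j\to\infty$, the number of Q-classes of order $n$, and hence the number of H-classes, is at least
\[
2^{(1/9-o(1))\,n\log^2n}.
\]
\end{theo}

The matrices behind Theorem~\ref{theo:large} give explicit bounds in small orders too.

\begin{theo}\label{theo:small}
One Q-class of order $52$ contains at least $4{,}191{,}264{,}000$ H-classes. There are more than $4\times10^{19}$ H-classes of order $68$.
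\end{theo}

We do not improve the figure for order 36 itself. We also leave open whether $n\log^2n$ is the true order of the exponent, and whether one Q-class can contain most of the H-classes of a large order.

\section{Overview of the constructions}\label{sect:overview}

Let $K$ be a Hadamard matrix of order $w$. Let $C$ be a \emph{symmetric conference matrix} of order $w+2$, so that $C=C\T$ has zero diagonal, entries $\pm1$ elsewhere, and $C^2=(w+1)I$. After negating the last row and column if necessary, write
\[
C=\begin{bmatrix}C_0&E\\E\T&S\end{bmatrix},\qquad S=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
Miyamoto's construction~\cite{Miy} gives a Hadamard matrix of order $4w+4$. We use it in the form
\begin{equation}\label{miy}
H(K)=\begin{bmatrix}
C_0+I&C_0-I&K&-K&E&E\\
C_0-I&C_0+I&-K&K&E&E\\
K\T&-K\T&-C_0-I&-C_0+I&-ES&ES\\
-K\T&K\T&-C_0+I&-C_0-I&-ES&ES\\
E\T&E\T&-E\T&-E\T&S-I&S+I\\
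E\T&E\T&E\T&E\T&S+I&S-I
\end{bmatrix}.
\end{equation}
The order $w$ may be divisible by a high power of 2, in which case $K$ can be varied enormously by switching closed quadruples. Our task is to imitate these variations by switching Hall sets of $H(K)$.

A transposition of two rows or columns of $K$ turns out to be a single switch. By such transpositions we line up part of $K$ with part of $C$, which creates new Hall sets. Switching these destroys the form~(\ref{miy}), but a suitable sequence of switches restores it. The net effect on $K$ is a product of two closed quadruple switches, which we call a \emph{rotation}. We show separately that rotations alone generate enough matrices $K$.

For Theorem~\ref{theo:many} we build matrices out of $36\times36$ blocks, with Hadamard blocks on the diagonal and blocks of rank one elsewhere. Most of the signs of the latter are read from 576 arbitrary Hadamard matrices of order $2^j$. The diagonal blocks prevent any Hall set from occurring.

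\section{Hall sets and closed sextuples}

\subsection{Switching a Hall set by two reflections}
In this subsection $H$ is a Hadamard matrix of order $n\equiv4\pmod8$ with $n>4$. The four positions of the minority sign in the product of a Hall set are its \emph{Hall columns}. Let $f_1,\ldots,f_4$ be the column vectors
\[
(1,1,1,1)\T,\quad(1,-1,-1,1)\T,\quad(1,-1,1,-1)\T,\quad(-1,-1,1,1)\T.
\]
By~\cite[Section 3.5]{Orr}, a matrix with a Hall set can be normalized by signed permutations as follows. The Hall rows and columns meet in $2I-J$, where $J$ is the all 1 matrix. Every other column meets the Hall rows in some $f_i$, and each $f_i$ occurs. Every other row meets the Hall columns in some $\pm f_i\T$. To \emph{switch} the Hall set, one chooses $i$, negates all copies of $f_i$ and $\pm f_i\T$ in these two borders, and undoes the normalization. The result is a Hadamard matrix.

Call a vector a \emph{quad} if four of its entries are $\pm1$ and the rest are $0$. For a quad $x$, let $R_x=I-\frac12xx\T$ be the reflection that negates $x$. Such reflections are familiar from graph switching; see~\cite{AEM}.

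\begin{propo}\label{propo:reflect}
Suppose that $x\T H=2y\T+4z\T$, where $x$ and $y$ are quads and $z$ is an integer vector orthogonal to $y$. Then $R_xHR_y$ is obtained from $H$ by switching a Hall set.
\end{propo}

\begin{proof}
A sum of four signs is $2$ modulo $4$ exactly when their product is $-1$. So the support of $x$ is a Hall set, and the support of $y$ consists of its Hall columns. In these columns $x\T H$ has entries $\pm2$. Since $x\T Hy=8$, they are the entries of $2y\T$.

The statement is invariant under signed permutations, so we may assume the normal form above and regard $x,y$ as vectors of length 4. As $x\T f_1\equiv0\pmod4$, we have $x=\pm f_i$ for some $i$. The vectors $f_1,\ldots,f_4$ are orthogonal eigenvectors of $2I-J$, so $y=\pm f_i$ as well. The reflection $R_x=R_y$ negates $f_i$, fixes the other three, and commutes with $2I-J$. Applying it on both sides is therefore the switch.
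\end{proof}

\begin{propo}\label{propo:pair}
Let $x_1,x_2$ be orthogonal quads, and let $g=R_{x_1}R_{x_2}$. Suppose that $x_i\T H=2y_i\T+4z_i\T$ for $i=1,2$, where $y_1,y_2$ equal $x_1,x_2$ up to signs and order, and $z_1,z_2$ are integer vectors orthogonal to both $x_1$ and $x_2$. Then $gHg\T$ is obtained from $H$ by two Hall set switches.
\end{propo}

\begin{proof}
By Proposition~\ref{propo:reflect}, one switch gives $H_1=R_{x_1}HR_{y_1}$. Now $R_{x_1}$ fixes $x_2$, and $R_{y_1}$ fixes $y_2$ and $z_2$. Hence $x_2\T H_1=2y_2\T+4z_2\T$, and a second switch gives $R_{x_2}H_1R_{y_2}=gHg\T$.
\end{proof}

\subsection{Rotating a closed sextuple}

\begin{defin}
Six rows of a Hadamard matrix form a \emph{closed sextuple} if, after row negations and a column permutation, they read
\[
(\alpha_s,\beta_s),\quad(\alpha_s,-\beta_s)\qquad(s=1,2,3),
\]
with all $\alpha_s$ and $\beta_s$ of equal length. A \emph{rotation} permutes $\beta_1,\beta_2,\beta_3$ cyclically. Two Hadamard matrices are \emph{R-equivalent} if one can be turned into the other by rotations and signed permutations of rows and columns. We write $r(m)$ for the largest number of matrices in an R-class of order $m$.
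\end{defin}

A rotation leaves the inner products of the columns unchanged, so it gives a Hadamard matrix. It is a product of two exchanges of the $\beta_s$, each of which switches a closed quadruple. Note that $r(m)$ counts matrices and not H-classes.

\begin{propo}\label{propo:double}
If $m\ge8$ is the order of a Hadamard matrix, then
\[
r(2m)\ge\tfrac16\,2^m\,m!\;r(m)^2.
\]
\end{propo}

\begin{proof}
Let $[A,B]$ be the set of matrices $D(\tilde A,\tilde B)$ with $\tilde A$ equivalent to $A$ and $\tilde B$ equivalent to $B$. We make two observations.

(a) \emph{The set $[A,B]$ meets at most two R-classes.} The H-class of $D(A,B)$ is unchanged by a signed permutation of the columns of $A$ or of $B$, by negating a row of either, and by permuting the rows of both in the same way. Rows $i$ and $m+i$ of $D(A,B)$, for any three values of $i$, form a closed sextuple, and rotating it permutes three rows of $B$ cyclically. So an even permutation of the rows of $B$, and hence also of $A$, preserves the R-class. This proves (a).

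(b) \emph{If $A'$ and $B'$ arise from $A$ and $B$ by one rotation each, then every member of $[A,B]$ is R-equivalent to a member of $[A',B']$.} Take a member $D(\tilde A,\tilde B)$. Since $m\ge8$, even permutations and row negations bring the relevant sextuples of $\tilde A$ and $\tilde B$ to rows $1,\ldots,6$, in any desired order and with the signs of the definition. As seen in (a), this does not change the R-class. Now rows $1,\ldots,6$ of the doubled matrix form a closed sextuple, and so do rows $m+1,\ldots,m+6$. Rotating both has the effect of rotating $\tilde A$ and $\tilde B$ together. This proves (b).

Let $\mathcal F$ be an R-class of size $r(m)$, and fix $B_0\in\mathcal F$. We claim that the matrices $D(A,B)$ with $A,B\in\mathcal F$ lie in at most six R-classes. If $\mathcal F$ is a single H-class, this follows from (a). Otherwise every member of $\mathcal F$ has a closed sextuple. Follow a chain of moves from $B$ to $B_0$, and accompany each rotation in it by a rotation of one fixed sextuple of $A$. By (b), we reach a member of $[A^*,B_0]$ for some $A^*\in\mathcal F$. Then follow a chain from $A^*$ to $B_0$, accompanying each rotation by the rotation $\rho$ of a sextuple of $B_0$ chosen once and for all. We reach a member of $[B_0,\rho^iB_0]$ with $i\in\{0,1,2\}$. The claim now follows from (a).

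Finally, consider the matrices
\[
\begin{bmatrix}A&B\\PA&-PB\end{bmatrix},
\]
where $A,B\in\mathcal F$ and $P$ is a signed permutation matrix. These $2^mm!\,r(m)^2$ matrices are distinct, and each is equivalent to the corresponding $D(A,B)$. One R-class contains at least a sixth of them.
\end{proof}

\begin{coro}\label{coro:r}
If $m\ge8$ is the order of a Hadamard matrix and $w=2^jm$, then
\[
\log r(w)\ge\frac w4\left(\log^2w-\log^2m-3j\right).
\]
\end{coro}

\begin{proof}
Put $\phi(m)=m^{-1}\log r(m)\ge0$. For $m\ge8$ we have $2^mm!/6\ge(m/2)^m$, so $\phi(2m)\ge\phi(m)+\frac12(\log m-1)$. Summing over $m,2m,\ldots,w/2$ gives the result.
\end{proof}

\section{Q-equivalence of Miyamoto's matrices}

\subsection{The underlying weighing matrix}\label{subsect:W}
From now on $w\ge12$. We first verify that~(\ref{miy}) is a Hadamard matrix, in a way that will be useful later. Put
\[
W=C\oplus(-C)\oplus V,\qquad V=\begin{bmatrix}I&K\\K\T&-I\end{bmatrix},
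\]
so that $WW\T=(w+1)I$. Group the rows of $W$ into
\begin{itemize}
\item \emph{upper pairs}: row $i$ of $C$ and row $i$ of $V$, for $1\le i\le w$;
\item \emph{lower pairs}: row $i$ of $-C$ and row $w+i$ of $V$, for $1\le i\le w$;
\item \emph{border pairs}: row $w+b$ of $C$ and row $w+b$ of $-C$, for $b=1,2$.
\end{itemize}
Group the columns in the same way, except that column $w+b$ of $C$ goes with column $w+3-b$ of $-C$. Replacing each pair of rows, and then each pair of columns, by its sum and difference turns $W$ into~(\ref{miy}). Hence $H(K)H(K)\T=4(w+1)I$. The entries of $H(K)$ are visibly $\pm1$.

Rows 1 and 2 of $C$ agree in exactly $w/2$ of the columns $3,\ldots,w+2$. Applying one signed permutation to both rows and columns, we may therefore assume that $C_{12}=C_{w+1,w+2}=1$ and
\begin{equation}\label{normC}
C_{2i}=\begin{cases}
C_{1i}&\text{if $3\le i\le w/2$ or $i>w$},\\
-C_{1i}&\text{if $w/2<i\le w$}.
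\end{cases}
\end{equation}
We keep this $C$ fixed. With $e_1,e_2,\ldots$ the standard basis, define for $1\le i\le w$
\begin{align*}
c_i&=e_i+e_{w+i},& d_i&=e_{2w+i}+e_{3w+i},\\
k_i&=e_i-e_{w+i},& l_i&=e_{2w+i}-e_{3w+i}.
\end{align*}
Then
\begin{equation}\label{affine}
H(K)=H(0)+\sum_{i,j}K_{ij}\left(k_il_j\T+l_jk_i\T\right),
\end{equation}
where both $H(0)$ and its transpose multiply each $k_i$ by $2$ and each $l_j$ by $-2$.

For an orthogonal matrix $O$ of order $w$, let $\hat O$ act as $O$ on the span of the $k_i$, in that basis, and as the identity on the orthogonal complement. Then $\hat O$ commutes with $H(0)$, so~(\ref{affine}) gives
\begin{equation}\label{conj}
\hat O\,H(K)\,\hat O\T=H(OK).
\end{equation}

\subsection{Permuting and rotating $K$}

\begin{propo}\label{propo:perm}
If $K$ and $K'$ are equivalent, then $H(K)$ and $H(K')$ are Q-equivalent.
\end{propo}

\begin{proof}
If $O$ negates row $i$, then $\hat O$ is the permutation exchanging $e_i$ and $e_{w+i}$. If $O$ exchanges rows $i$ and $i'$, then $\hat O=R_x$ for the quad $x=k_i-k_{i'}$, and
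\[
x\T H(K)=2x\T+4\sum_j\tfrac12(K_{ij}-K_{i'j})\,l_j\T.
\]
So Proposition~\ref{propo:reflect} applies with $y=x$. Columns are treated in the same way, with the $l_j$ in place of the $k_i$ and $y=-x$.
\end{proof}

The next result is the main step towards Theorem~\ref{theo:large}. It needs no special property of $C$.

\begin{theo}\label{theo:transfer}
If $K$ and $K'$ are R-equivalent, then $H(K)$ and $H(K')$ are Q-equivalent.
\end{theo}

\begin{proof}
By Proposition~\ref{propo:perm}, it suffices to treat one rotation, and we may first normalize $K$ as we please. Arrange that rows $2s-1$ and $2s$ are $(\alpha_s,\beta_s)$ and $(\alpha_s,-\beta_s)$ for $s=1,2,3$. On these six rows, the first $w/2\ge6$ columns show at most four patterns up to sign. After negating and permuting these columns, we may assume that columns 1 and 2 agree in rows $1,\ldots,6$. They agree in $w/2$ rows altogether. After permuting rows $7,\ldots,w$, we thus have
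\begin{equation}\label{normK}
K_{i2}=K_{i1}\quad(i\le w/2),\qquad K_{i2}=-K_{i1}\quad(i>w/2).
\end{equation}

Consider the nine mutually orthogonal quads $a$ listed below, where $s=1,2,3$. The horizontal lines divide them into three groups. All summation indices lie between $1$ and $w$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|r|l}
a&\epsilon_a&z_a\\\hline
p_1=c_1-c_2&-1&\sum_{i>w/2}C_{1i}\,c_i\\
p_2=l_1-l_2&-1&\sum_{i>w/2}K_{i1}\,k_i\\\hline
v_0=d_1-d_2&1&-\sum_{j>w/2}C_{1j}\,d_j\\
v_s=k_{2s-1}-k_{2s}&1&\sum_{j>w/2}K_{2s-1,j}\,l_j\\\hline
u_s=k_{2s-1}+k_{2s}&1&\sum_{j\le w/2}K_{2s-1,j}\,l_j
\end{array}
\]
Call a matrix $H$ \emph{good} if, for each of the nine quads,
\begin{equation}\label{good}
a\T H=2\epsilon_aa\T+4z_a\T,
\end{equation}
for some integer vectors $z_a$ that are orthogonal to all nine quads and are congruent modulo 2 within each group.

The matrix $H(K)$ is good. Indeed, (\ref{miy}), (\ref{normC}) and (\ref{normK}) give~(\ref{good}) with the tabulated $z_a$. The congruences hold because $c_i\equiv k_i$ and $d_j\equiv l_j$ modulo 2. In the first two groups, the $z_a$ are orthogonal to the nine quads because $w/2\ge6$. For $z_{u_s}$, the only product to check is $z_{u_s}\T p_2=2(K_{2s-1,1}-K_{2s-1,2})$, which vanishes by~(\ref{normK}).

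Let $\Gamma\cong S_2\times S_4\times S_3$ be the group of orthogonal maps that permute the quads within each group and fix their orthogonal complement pointwise. If $H$ is good and $g\in\Gamma$, then
\[
a\T gHg\T=2\epsilon_aa\T+4z_{g^{-1}a}\T,
\]
so $gHg\T$ is good too.

Suppose that $g=(a\;a')(b\;b')\in\Gamma$ is a product of two disjoint transpositions, and that the orthogonal vectors $x_\pm=\frac12(a-a')\pm\frac12(b-b')$ are quads. Then $g=R_{x_+}R_{x_-}$. For good $H$ we have $x_\pm\T H=2y_\pm\T+4z_\pm\T$ with
\[
y_\pm=\tfrac12\epsilon_a(a-a')\pm\tfrac12\epsilon_b(b-b'),\qquad
z_\pm=\tfrac12(z_a-z_{a'})\pm\tfrac12(z_b-z_{b'}).
\]
These vectors satisfy the hypotheses of Proposition~\ref{propo:pair}. So $g$ carries every good Hadamard matrix to a Q-equivalent good Hadamard matrix.

This applies to $\gamma=(p_1\;p_2)(v_1\;v_0)$, for which
\[
x_+=e_1-e_2-e_{2w+1}+e_{2w+2},\qquad x_-=e_{w+1}-e_{w+2}+e_{3w+1}-e_{3w+2}.
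\]
It also applies to $\pi_s=(u_1\;u_s)(v_1\;v_s)$ for $s=2,3$, for which $x_+=k_1-k_{2s-1}$ and $x_-=k_2-k_{2s}$. Hence $gH(K)g\T$ is Q-equivalent to $H(K)$ for every $g$ in the group generated by $\gamma,\pi_2,\pi_3$.

That group contains $\gamma_s=\pi_s\gamma\pi_s=(p_1\;p_2)(v_s\;v_0)$ for $s=2,3$. It therefore contains
\[
\gamma\gamma_2\gamma_3\gamma=(v_2\;v_1)(v_3\;v_1),
\]
which cycles $v_1,v_2,v_3$ and fixes the other six quads. This element is $\hat O$, where $O$ fixes the sums of the three pairs of rows and cycles their differences. The matrices $OK$ and $O^{-1}K$ are the two rotations of our sextuple, so~(\ref{conj}) completes the proof.
\end{proof}

\section{Matrices without Hall sets}

Two Hadamard matrices $X,Y$ of order $h=s^2$ are \emph{unbiased} if $Z=s^{-1}XY\T$ has entries $\pm1$. Then $Z$ is a Hadamard matrix and $ZY=sX$. So every row of $Z$ has inner product $\pm s$ with every column of $Y$. An unbiased pair of order 36 exists~\cite{HKO}; see also~\cite{BK}.

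\begin{propo}\label{propo:noHall}
Suppose that there is an unbiased pair of order $h=s^2\equiv4\pmod8$ with $s\ge6$. Let $w\ge8$ be a power of $2$. Then at least $r(w)^{h(h-4)/2}$ Hadamard matrices of order $h(hw+1)$ have no Hall set.
\end{propo}

The construction borrows two known devices. One is the use of rank one blocks made from columns of Hadamard matrices, as in~\cite{Kha}. The other is the use of Golay sequences on a cycle of odd length, as in~\cite{Tur74}.

\begin{proof}
Put $v=hw+1$. We first construct a skew-symmetric matrix $M$ of order $hv$, with entries $0,\pm1$ and $MM\T=wI$. It will have the following form when cut into $h\times h$ blocks: the diagonal blocks are zero, and every other block has exactly one nonzero entry.

Take $v$ points, namely a point $\infty$ and $h$ sets of $w$ points. Collect these sets into $h/4$ bundles of four. Up to a reordering of indices, $M$ will be a direct sum of matrices
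\[
\begin{bmatrix}0&N\\-N\T&0\end{bmatrix},\qquad N\text{ square},\quad NN\T=wI.
\]
Each row and each column of each $N$ is assigned to a point. A nonzero entry of $N$ \emph{joins} the points of its row and its column. There are two kinds of summands.

For every two sets lying in different bundles, take an arbitrary Hadamard matrix $N$ of order $w$. Assign its rows bijectively to one set and its columns to the other. There are $h(h-4)/2$ such summands.

For every bundle, identify its points together with $\infty$ with the integers modulo $4w+1$. Let $T$ be the cyclic shift of that order, and put $g=w/2$. Since $g$ is a power of 2, there is a Golay pair of length $g$~\cite{Gol}. It gives signs $a_i,b_i$ for which $A=\sum_{i=1}^ga_iT^i$ and $B=\sum_{i=1}^gb_iT^i$ satisfy $AA\T+BB\T=wI$. Take
\[
N=\begin{bmatrix}A&T^gB\\-T^{3g+1}B\T&T^{4g+1}A\T\end{bmatrix},
\]
and assign row $i$ and column $i$ of each circulant to the point $i$. Circulants commute, so $NN\T=wI$. Each of $T,T^2,\ldots,T^{2w}$ occurs in exactly one of the four circulants, and no other power occurs. So $N$ joins every two of the $4w+1$ points exactly once.

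Altogether, any two distinct points are joined exactly once, and no point is joined to itself. The point $\infty$ receives $4\cdot h/4=h$ indices, and every other point receives $(h-4)+4=h$. Ordering the indices by points gives the required $M$.

Now put
\[
H=(I_v\otimes X)\,(M+s^{-1}I)\,(I_v\otimes Y)\T.
\]
The diagonal blocks of $H$ equal $Z$. Every other block is $\pm x_\alpha y_\beta\T$, where $x_\alpha$ and $y_\beta$ are columns of $X$ and $Y$, and $(\alpha,\beta)$ is the position of the nonzero entry in that block of $M$. So $H$ has entries $\pm1$. Since $M$ is skew-symmetric, $HH\T=h^2(w+1/h)I=hvI$. Different choices for the summands of the first kind give different matrices $H$, and each summand has at least $r(w)$ choices.

It remains to show that the product of any four rows of $H$ takes each sign more than four times. There are three cases.

\emph{All four rows lie in one block row.} On an off-diagonal block $\pm x_\alpha y_\beta\T$, the product is constant and equals the product of four fixed entries of $x_\alpha$. Every $\alpha$ occurs in the block row, and $X$ has no closed quadruple. So each sign occurs at least $h$ times.

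\emph{Two block rows contain two rows each.} In the block column with the index of one of them, the product is, up to sign, that of two distinct rows of $Z$. Each sign occurs there $h/2$ times.

\emph{Some block row contains exactly one of the rows.} In the block column with that index, the product is the entrywise product $z\circ\tau$, where $z$ is a row of $Z$ and $\tau=\pm y_\beta\circ y_{\beta'}\circ y_{\beta''}$. If two of $\beta,\beta',\beta''$ coincide, then $z\cdot\tau=\pm s$, and each sign occurs at least $(h-s)/2\ge15$ times. This happens whenever two of the four rows share a block row. If $\beta,\beta',\beta''$ are distinct, then $\tau\cdot y_\beta=0$ while $z\cdot y_\beta=\pm s$. So $\tau$ differs from each of $\pm z$ in at least $s/2\ge3$ places. In this situation the rows lie in four different block rows, and the four corresponding block columns supply each sign at least 12 times.
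\end{proof}

\section{Application to the number of inequivalent Hadamard matrices}

An H-class of order $n$ contains at most $(2^nn!)^2=2^{O(n\log n)}$ matrices. For Theorems~\ref{theo:large} and~\ref{theo:many} it is therefore enough to count matrices.

\subsection{Orders $4(2^t-1)^2$}
We use three existence theorems.
\begin{enumerate}
\item A skew Hadamard matrix of order $N$ yields a symmetric conference matrix of order $(N-1)^2+1$. This applies to $N=2^t$ for all $t\ge2$~\cite{GS,Tur71}.
\item There is a constant $c_0$ such that, for every odd $p$ and every integer $a\ge\frac23\log p+c_0$, there is a Hadamard matrix of order $2^ap$~\cite{Cra}.
\item There is a Hadamard matrix of order $4(2^b+1)$ for every $b\ge1$~\cite{Tur74}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{theo:large}]
Put $p=2^{t-1}-1$ and $w=(2^t-1)^2-1=2^{t+1}p$, so that $n=4w+4$. By (1) there is a symmetric conference matrix of order $w+2$. Suppose that there is a Hadamard matrix of order $m=2^ap\ge8$ with $a\le t+1$. The map $K\mapsto H(K)$ is injective, so by Theorem~\ref{theo:transfer} some Q-class of order $n$ contains at least $r(w)$ matrices. By Corollary~\ref{coro:r}, the logarithm of its number of H-classes is at least
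\[
\frac n{16}\left(\log^2n-\log^2m\right)-O(n\log n).
\]

For large $t$, (2) allows $a=\frac23t+O(1)$. Then $\log m=\frac56\log n+O(1)$, which gives $c=\frac1{16}\cdot\frac{11}{36}=\frac{11}{576}$.

If $t-1=2^i$, then $p=\prod_{b=0}^{i-1}(2^{2^b}+1)$. A Kronecker product of matrices from (3) allows $a=2i$. Then $\log m=(\frac12+o(1))\log n$, which gives $c=\frac1{16}\cdot\frac34=\frac3{64}$.
\end{proof}

\subsection{Orders $36(36\cdot2^j+1)$}

\begin{proof}[Proof of Theorem~\ref{theo:many}]
Apply Proposition~\ref{propo:noHall} with $h=36$ and $w=2^j$, so that $n=1296w+36$. It gives at least $r(w)^{576}$ Hadamard matrices without a Hall set. By Corollary~\ref{coro:r} with $m=8$,
\[
576\log r(w)\ge144\,w\log^2w-O(w\log w)=\left(\tfrac19-o(1)\right)n\log^2n.
\]
No switch can be applied to these matrices, so each of their H-classes is an entire Q-class.
\end{proof}

\subsection{Orders 52 and 68}
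In small orders we must control equivalences more closely. Let $q=w+1\ge13$ be a prime congruent to 1 modulo 4. Take for $C$ the Paley conference matrix, normalized as in~(\ref{normC}). Its indices correspond to the points of the projective line over $\mathbb F_q$. We need two standard facts.
\begin{itemize}
\item[(P1)] The entries of the product of four distinct rows of $C$ have a sum of absolute value at most $2\sqrt q$. This is Hasse's bound for curves of genus one.
\item[(P2)] A pair of signed row and column permutations preserving $C$ induces the same permutation on rows as on columns, and this permutation lies in $\PGL(2,q)$~\cite{dLS}.
\end{itemize}

The pairs of Section~\ref{subsect:W} give pairs of rows and of columns of $H(K)$. The upper pairs lie in blocks 1 and 2 of~(\ref{miy}), the lower pairs in blocks 3 and 4, and the border pairs in blocks 5 and 6.

\begin{propo}\label{propo:rigid}
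Every equivalence between $H(K)$ and $H(K')$ carries row pairs to row pairs and column pairs to column pairs.
\end{propo}

\begin{proof}
We describe the row pairs in terms of Hall sets. Say that a row vector is \emph{odd} on a column pair if its two entries there differ. On the $i$th upper column pair, the odd rows are the lower rows and the two rows of the $i$th upper pair. If four rows include an odd number of lower rows, their product is therefore odd on at least $w-3>4$ column pairs. So a Hall set has an even number of lower rows. Likewise it has an even number of upper rows.

We claim that a Hall set containing a border row is a union of two pairs. By the parity just noted, it has no lower rows or no upper rows. Suppose it has no lower rows. Each of its rows then comes from a pair containing a row of $C$; call these rows of $C$ $a_1,\ldots,a_4$. On the column pair that contains column $b$ of $C$, the row belonging to $a_i$ is odd if $b=a_i$, and has both entries equal to $C_{a_ib}$ otherwise.

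If the $a_i$ are distinct, the product is odd on four column pairs, so it must be constant on the other $q-3$ of these pairs. This contradicts (P1), as $q-3>2\sqrt q$. If $a_1=a_2$ and $a_3\ne a_4$, the product equals $C_{a_3b}C_{a_4b}$ for $b\ne a_1,a_3,a_4$. It then takes each sign on at least $w/2-1>4$ column pairs, which is again impossible. So the $a_i$ coincide in pairs, as claimed.

The case of no upper rows reduces to this one. In the submatrix of~(\ref{miy}) on blocks $3,4,5,6$, negate block rows $3,4,5$ and block column 6, and exchange the two columns within each of the block columns 5 and 6. The result is the submatrix on blocks $1,2,5,6$, which is all that we used.

Call two rows \emph{universal} if every third row lies in a Hall set with them. One reads off from~(\ref{miy}) that a border pair forms a Hall set with every other pair. So the border pairs are universal. We check that no other two rows are.

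Suppose that two rows from different pairs were universal. By the claim, the union of their two pairs would contain all four border rows. They would then be border rows lying in just one Hall set, a contradiction.

Next take an upper pair and a lower row. The fourth row of a Hall set through them would be a lower row. If the two lower rows form a pair, the product has exactly eight entries $+1$. If they come from pairs $j\ne j'$, then up to an overall sign the product is $K_{ij}K_{ij'}$ on the $i$th upper column pair, for all $i$ but one. Neither is a Hall set. So upper pairs are not universal, and in the same way lower pairs are not.

Thus the border pairs are exactly the universal ones, and by the claim the other pairs are those that complete a border pair to a Hall set. This description is preserved by equivalence. The same argument applies to columns, since $H(K)\T$ has the form~(\ref{miy}) with $E$ replaced by $ES$ in block rows and columns 3 and 4.
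\end{proof}

Write $\Aut K$ for the group of pairs of signed row and column permutations that preserve $K$.

\begin{propo}\label{propo:count}
The matrices $H(K)$ of order $4q$ represent at least
\[
\frac{\bigl((w-1)!\bigr)^2}{2}\sum_K\frac1{|\Aut K|}
\]
H-classes, where the sum runs over representatives of the H-classes of order $w$.
\end{propo}

\begin{proof}
Fix $K$. We bound the number of $K'$ for which $H(K')$ is equivalent to $H(K)$. Conjugation by $\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$ permutes the signed permutation matrices of order 2. By Proposition~\ref{propo:rigid}, an equivalence therefore induces signed permutations that carry $W$ to the corresponding matrix $W'$ and respect the pairs.

The three summands of $W$ are indecomposable, of orders $w+2$, $w+2$ and $2w$. So the two conference summands are either preserved or exchanged. By (P2), each is mapped by an element of $\PGL(2,q)$. The first of these elements preserves the set of the two border indices, which leaves $2w$ possibilities. The border pairs then prescribe the action of the second on these two indices, which leaves $w$ possibilities.

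Every row and column of $V$ is paired with one from a conference summand. So these at most $4w^2$ choices determine the underlying permutations of all rows and columns of $W$. They then determine $K'$ up to row and column negations. Hence there are at most $4w^2\cdot2^{2w-1}$ matrices $K'$. Dividing the total number $\sum_K(2^ww!)^2/|\Aut K|$ of Hadamard matrices of order $w$ by this bound gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:small}]
Take $q=13$. There is one H-class of order 12, with automorphism group of order 190,080~\cite{Hal62}. Proposition~\ref{propo:count} gives at least
\[
(11!)^2/380{,}160=4{,}191{,}264{,}000
\]
H-classes of order 52. They lie in one Q-class by Proposition~\ref{propo:perm}.

Take $q=17$. The five H-classes of order 16 have automorphism groups of orders 10,321,920, 294,912, 49,152, 86,016 and 86,016~\cite{Hal61}. The reciprocals sum to $486/10{,}321{,}920$. So there are at least
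\[
243\,(15!)^2/10{,}321{,}920>4\times10^{19}
\]
H-classes of order 68.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEM} A. Abiad, R. Egan, and S. Mohnen, From Butson Hadamard switching to graph switching and back, arXiv:2611.18296.

\bibitem{AP} A. Abiad and L. Peters, Switching graphs and Hadamard matrices, arXiv:2410.10638.

\bibitem{BK} D. Best and H. Kharaghani, Unbiased complex Hadamard matrices and bases, arXiv:1209.4315.

\bibitem{Cra} R. Craigen, Signed groups, sequences, and the asymptotic existence of Hadamard matrices, \emph{J. Combin. Theory Ser. A} 71 (1995), 241--254.

\bibitem{CES} D. Crnkovi\'c, R. Egan, and A. \v{S}vob, A universal theory of switching for combinatorial objects, and applications to complex Hadamard matrices, arXiv:2511.07020.

\bibitem{dLS} W. de Launey and R. M. Stafford, On cocyclic weighing matrices and the regular group actions of certain Paley matrices, \emph{Discrete Appl. Math.} 102 (2000), 63--101.

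\bibitem{FJZ} A. Ferber, V. Jain, and Y. Zhao, On the number of Hadamard matrices via anti-concentration, arXiv:1808.07222.

\bibitem{GS} J. M. Goethals and J. J. Seidel, Orthogonal matrices with zero diagonal, \emph{Canad. J. Math.} 19 (1967), 1001--1010.

\bibitem{Gol} M. J. E. Golay, Complementary series, \emph{IRE Trans. Inform. Theory} 7 (1961), 82--87.

\bibitem{Hal61} M. Hall, Jr., Hadamard matrices of order 16, \emph{JPL Research Summary} 36-10, vol.~1 (1961), 21--26.

\bibitem{Hal62} M. Hall, Jr., Note on the Mathieu group $M_{12}$, \emph{Arch. Math.} 13 (1962), 334--340.

\bibitem{HKO} W. H. Holzmann, H. Kharaghani, and W. Orrick, On the real unbiased Hadamard matrices, \emph{Contemp. Math.} 531 (2010), 243--250.

\bibitem{Kha} H. Kharaghani, New class of weighing matrices, \emph{Ars Combin.} 19 (1985), 69--72.

\bibitem{KT} H. Kharaghani and B. Tayfeh-Rezaie, Hadamard matrices of order 32, \emph{J. Combin. Des.} 21 (2013), 212--221.

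\bibitem{LLT1} C. Lam, S. Lam, and V. D. Tonchev, Bounds on the number of affine, symmetric, and Hadamard designs and matrices, \emph{J. Combin. Theory Ser. A} 92 (2000), 186--196.

\bibitem{LLT2} C. Lam, S. Lam, and V. D. Tonchev, Bounds on the number of Hadamard designs of even order, \emph{J. Combin. Des.} 9 (2001), 363--378.

\bibitem{Mer} E. Merchant, Exponentially many Hadamard designs, \emph{Des. Codes Cryptogr.} 38 (2006), 297--308.

\bibitem{Miy} M. Miyamoto, A construction of Hadamard matrices, \emph{J. Combin. Theory Ser. A} 57 (1991), 86--108.

\bibitem{Muz} M. Muzychuk, On skew Hadamard difference sets, arXiv:1012.2089.

\bibitem{Orr} W. P. Orrick, Switching operations for Hadamard matrices, \emph{SIAM J. Discrete Math.} 22 (2008), 31--50; arXiv:math/0507515.

\bibitem{Tur71} R. J. Turyn, On $C$-matrices of arbitrary powers, \emph{Canad. J. Math.} 23 (1971), 531--535.

\bibitem{Tur74} R. J. Turyn, Hadamard matrices, Baumert--Hall units, four-symbol sequences, pulse compression, and surface wave encodings, \emph{J. Combin. Theory Ser. A} 16 (1974), 313--333.

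\end{thebibliography}

\end{document}
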